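\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\cX{\mathcal X}
\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\bbZ{\mathbb Z}
\newcommand\fg{\mathfrak g}
\newcommand\fn{\mathfrak n}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pic}{Pic}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Tangent bundles of complete intersections]{Stability of tangent bundles of complete intersections in rational homogeneous spaces}
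\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complex rational homogeneous space of Picard number one, and let $Y\subset M$ be a smooth complete intersection of dimension at least three. We prove that $T_Y$ is stable, with no condition on $M$ or on the degrees of the equations. This extends a theorem of Liu, in which $M$ is Hermitian symmetric and no equation is linear. The main ingredient is a vanishing theorem for twisted holomorphic forms. In Liu's setting, and in most other cases, we also show that $T_Y$ remains stable on a general hypersurface of any degree, apart from hyperplane sections of quadrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tangent bundle of a K\"ahler--Einstein Fano manifold is polystable, and Xu and Zhuang \cite{XZ} have recently shown that K-semistability is enough for this conclusion. It was long expected that every Fano manifold of Picard number one has a stable tangent bundle. Since Kanemitsu's counterexamples \cite{Kan}, the problem has been to decide which ones do. We use the following notion of stability.

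\begin{defn}
Let $(Z,H)$ be a polarized projective manifold. The slope of a non-zero torsion-free sheaf $\cE$ on $Z$ is $\mu(\cE)=c_1(\cE)\cdot H^{\dim Z-1}/\rk\cE$. We call $\cE$ \emph{stable} if $\mu(\cF)<\mu(\cE)$ whenever $\cF\subset\cE$ and $0<\rk\cF<\rk\cE$.
\end{defn}

Throughout the paper, $M=G/P$ is a rational homogeneous space of dimension $N$ with $\pic(M)=\bbZ\cO_M(1)$ and index $r_M$, and
\[Y=H_1\cap\dots\cap H_c,\qquad H_i\in|\cO_M(d_i)|,\quad d_i\geq1,\quad c\geq 1,\]
is a smooth complete intersection of dimension $n=N-c$. We put $r_Y=r_M-\sum d_i$.

The bundle $T_M$ is stable \cite{AB}. Peternell and Wi\'sniewski \cite{PW} proved the stability of $T_Y$ for $M=\bbP^N$. Biswas and Schumacher \cite{BS,Bis} treated equations of large degree; for a hypersurface, the degree has to exceed roughly $r_M/2$. Hwang \cite{Hwa98,Hwa01} used minimal rational curves to handle Fano manifolds of small dimension or of large index. The result closest to ours is due to Liu, who built on a vanishing theorem of Biswas, Chaput and Mourougane \cite{BCM}.

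\begin{thm}[\cite{Liu}]\label{Liu}
Assume that $M$ is Hermitian symmetric, that $n\geq3$ and that all $d_i\geq2$. If $H^q(Y,\Omega_Y^p(\ell))\neq0$ with $p\geq1$, $p+q<n$ and $\ell\neq0$, then $\ell+q>p\,r_Y/n$. Moreover, $T_Y$ is stable.
\end{thm}

Both hypotheses are essential to Liu's proof. Linear equations require a stronger inequality on $M$ than that of \cite{BCM}. If $M$ is not symmetric, then $\Omega_M^p$ is not completely reducible, so Bott's theorem no longer computes its cohomology. K-stability cannot settle the question either, because some smooth linear sections of $Gr(2,5)$ are not K-semistable \cite{Fuj}.

We first prove a vanishing theorem which allows linear equations and non-symmetric spaces. Let us call $Y$ \emph{special} if $\sum d_i\leq2$ and $M$ is a symplectic Grassmannian $IG(k,2k+m)$ with $3\leq k\leq6$ and $m\geq2$.

\begin{thm}\label{Vanishing}
Assume that $Y$ is not special. If $H^q(Y,\Omega_Y^p(\ell))\neq0$ with $p+q<n$ and $\ell\neq0$, then $\ell>0$ and
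\[\ell+q>(p+q)\min\Big\{\frac12,\frac{r_Y}{n}\Big\}.\]
\end{thm}

This gives the stability of $T_Y$ unless $2r_Y>n$ or $Y$ is special. We treat these two cases with the help of the lines on $Y$, and obtain our main result. It has no exceptions.

\begin{thm}\label{Main}
Let $M$ be any rational homogeneous space of Picard number one, and let $Y\subset M$ be any smooth complete intersection of dimension $n\geq3$. Then $T_Y$ is stable.
\end{thm}

The quadric surface shows that the bound on $n$ cannot be lowered.

Next we consider the restriction of $T_Y$ to a hypersurface $X\in|\cO_Y(d)|$. Even for smooth $X$, it need not be stable.

\begin{example}
Let $Y\subset\bbP^{n+1}$ be a Fermat hypersurface of degree at least two, and let $X$ be cut out by $x_0=0$. The field $\partial/\partial x_0$ gives a splitting $T_Y|_X=T_X\oplus\cO_X(1)$.
\end{example}

In the setting of Theorem \ref{Liu}, and assuming that $\pic(Y)\to\pic(X)$ is surjective, Liu gave several sufficient conditions for the stability of $T_Y|_X$. He reached the optimal range of $d$ for a general hypersurface $Y\subset\bbP^{n+1}$ and a general $X$, by means of the strong Lefschetz property of the Milnor algebra. He also treated hyperplane sections of general cubic threefolds. We obtain the optimal range for all $Y$ in his setting, with no assumption on $\pic(X)$.

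\begin{thm}\label{Restriction}
Let $n\geq3$, and assume that one of the following conditions holds.
\begin{enumerate}
\item $M$ is Hermitian symmetric and all $d_i\geq2$.
\item $n\geq2r_Y$ and $Y$ is not special.
\end{enumerate}
Let $d\geq1$ and let $X\in|\cO_Y(d)|$ be general. Then $T_Y|_X$ is stable with respect to $\cO_X(1)$, unless $Y$ is a quadric and $d=1$.
\end{thm}

For hypersurfaces $Y\subset\bbP^{n+1}$ this is related to the weak Lefschetz property of Milnor algebras, which is now known in certain degrees \cite{BM,BMMN}. We do not use these results. We have not decided whether Theorem \ref{Vanishing} holds for special $Y$, nor which other complete intersections satisfy the conclusion of Theorem \ref{Restriction}.

Section \ref{SecBott} draws an inequality from Bott's theorem, and Section \ref{SecCurv} draws a second one from the K\"ahler--Einstein metric. They are combined in Section \ref{SecAmbient}. Theorems \ref{Vanishing} and \ref{Main} are proved in Section \ref{SecStab}, and Theorem \ref{Restriction} in Section \ref{SecRes}.

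\subsection*{Convention}
We work over $\bbC$. Projective spaces parametrize lines, simple roots are numbered as in Bourbaki, and $a_+=\max\{a,0\}$. In Sections \ref{SecBott}--\ref{SecAmbient} we write $r=r_M$, and the letters $a,b,c,d$ denote levels of roots.

\section{Rational homogeneous spaces and Bott's theorem}\label{SecBott}

\subsection{Gradings}
Let $\fg$ be the simple Lie algebra of $G$. Let $\alpha$ be the simple root defining $P$, and $\omega$ the corresponding fundamental weight. We normalize the invariant form by $(\alpha,\alpha)=2$ and put $\Delta=(\omega,\omega)$. The \emph{level} of a root $\beta$ is $(\omega,\beta)$, which is the coefficient of $\alpha$ in $\beta$. For a set $S$ of roots, $h(S)$ is the sum of their levels.

Let $\Phi_c$ be the set of roots of level $c$, let $n_c=|\Phi_c|$, and let $\fg=\bigoplus_{|c|\leq s}\fg_c$ be the associated grading, with $\fg_s\neq0$. For $1\leq c\leq s$, the $\fg_0$-module $\fg_c$ is irreducible, and we denote its highest weight by $\theta_c$. We have
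\begin{equation}\label{sums}
\sum_{\beta\in\Phi_c}\beta=\frac{cn_c}{\Delta}\,\omega,\qquad N=\sum_{c\geq1}n_c,\qquad r\Delta=\sum_{c\geq1}cn_c.
\end{equation}
Let $\rho$ and $\rho_0$ be the half sums of the positive roots of $\fg$ and $\fg_0$, and let $\theta$ be the highest root. With $\fn=\bigoplus_{c\geq1}\fg_c$, the bundle $\Omega_M^p(\ell)$ is induced by the $P$-module $\wedge^p\fn\otimes\bbC_{-\ell\omega}$.

The spaces $IG(2,4+m)$ and $F_4/P_4$ are hyperplane sections of the Hermitian symmetric spaces $Gr(2,4+m)$ and $E_6/P_1$. We regard complete intersections in the former as complete intersections in the latter. By the classification, we may therefore assume that $M$ is one of the following.
\begin{enumerate}
\item[(a)] A Hermitian symmetric space, presented so that $s=1$.
\item[(b)] The adjoint variety of a group of type $B$, $D$, $E$, $F$ or $G$.
\item[(c)] An orthogonal Grassmannian $OG(k,2k+m)$ with $k\geq3$ and $m\geq3$.
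\item[(d)] A symplectic Grassmannian $IG(k,2k+m)$ with $k\geq3$ and $m\geq2$ even.
\item[(e)] One of the fifteen spaces in Table \ref{Table}.
\item[(f)] The space $F_4/P_3$.
\end{enumerate}
In cases (b)--(f) we have $N\geq2r-1$.

\subsection{An inequality from Bott's theorem}
If $H^q(M,\Omega^p_M(\ell))\neq0$, then some irreducible homogeneous subquotient of $\Omega_M^p(\ell)$ has non-zero $H^q$. The next lemma applies to it.

\begin{lemma}\label{Bott}
Let $\ell\geq0$, and let $E$ be an irreducible homogeneous subquotient of $\Omega_M^p(\ell)$. Write its lowest weight as $\sum_{\beta\in S}\beta-\ell\omega$, where $S$ is a set of $p$ roots of positive level. Assume that $H^q(M,E)\neq0$, and let $\nu$ be the highest weight of its dual. Then there is an element $w$ of the Weyl group such that
\[\ell\omega+\rho-\sum_{\beta\in S}\beta=w(\nu+\rho),\]
and $I=\{\beta>0\mid w^{-1}\beta<0\}$ consists of $q$ roots of positive level. If $\ell=0$, then $S=I$. If $\ell>0$, then
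\begin{equation}\label{BottIneq}
\Delta\ell+h(I)-h(S)=(w\nu,\omega)\geq\frac{(\nu,\nu)}{\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=\rho-\sum_S\beta$. Bott's theorem \cite{Bott} gives $w$, of length $q$. The set $I$ has no root of level zero, because $\ell\omega+\mu$ is strictly dominant for $\fg_0$. We have $w\rho=\rho-\sum_I\beta$ and $\ell\omega=w\nu+w\rho-\mu$. Pairing with $\omega$ gives the equality in \eqref{BottIneq}. Pairing with $w\nu$ gives
\[\ell(w\nu,\omega)=(\nu,\nu)+(\nu,\rho-w^{-1}\mu).\]
Now $w^{-1}\mu$ has the form $\frac12\sum_{\beta>0}\pm\beta$. So $\rho-w^{-1}\mu$ is a sum of positive roots, and the last term is non-negative. This proves \eqref{BottIneq}.

If $\ell=0$, we get $\nu=0$ and $\sum_S\beta=\sum_I\beta$. Since $w\rho$ is negative on $I$ and positive on the other positive roots, this forces $S=I$.
\end{proof}

We will use two standard properties of $I$. If $q>0$, it contains a simple root, which must be $\alpha$. If it contains the sum of two positive roots, it contains one of them.

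\begin{cor}\label{HSS}
If $M$ is Hermitian symmetric, $\ell\geq0$ and $H^q(M,\Omega_M^p(\ell))\neq0$, then $\ell\geq(p-q)r/N$.
\end{cor}

\begin{proof}
Here $h(S)=p$, $h(I)=q$ and $\Delta=N/r$.
\end{proof}

For $M\neq\bbP^N$, this refines the inequality $\ell+q\geq pr/N$ of \cite[Theorem D]{BCM}.

\section{Curvature of twisted forms}\label{SecCurv}

In this section $s\geq2$. Lemma \ref{Bott} ignores the extensions between the subquotients of $\Omega_M^p$. We now take them into account through the curvature.

Fix a compact form of $\fg$ with conjugation $y\mapsto-y^*$, and put $\langle y,y'\rangle=(y,y'^*)$. Choose root vectors with $e_\beta^*=e_{-\beta}$ and $(e_\beta,e_{-\beta})=1$. For $1\leq c,d\leq s$ and $J\subset\{1,\dots,s\}$, put
\begin{gather*}
\sigma_c=(2\rho_0,\theta_c),\qquad t_{cd}=\sum_{\delta\in\Phi_d}\|[e_\delta,e_{\theta_c}]\|^2,\\
\lambda_c(J)=\sigma_c+\sum_{d\in J}\Big(t_{cd}+\sum_{\delta\in\Phi_d}(\delta,\theta_c)_+\Big).
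\end{gather*}
By Schur's lemma, $\sum_{\delta\in\Phi_d}\ad e_\delta\ad e_{-\delta}$ acts on $\fg_{-c}$ as the scalar $t_{cd}$. We abbreviate
\[\Lambda_c=\lambda_c(\{c\}),\qquad\Theta_c=\lambda_c(\{1,\dots,s\}).\]
For $0\leq k<s$, consider the symmetric matrix
\[\Gamma_k=\bigg(\frac{\min\{i,j\}}{\sqrt{i(i+k)j(j+k)}}\bigg)_{1\leq i,j\leq s-k}.\]
In particular $\Gamma_0=(1/\max\{i,j\})$.

\begin{defn}
A tuple $(x;x_1,\dots,x_s)$ of positive numbers is \emph{admissible} if $\|\Gamma_1\|\leq x$ and $\Gamma_0\leq\operatorname{diag}(x+x_1,\dots,x+x_s)$ as quadratic forms.
\end{defn}

\begin{example}\label{Tuples}
The following tuples are admissible.
\[
\begin{array}{c|c|l|l}
&s&(x;x_1,\dots,x_s)&y\\\hline
\mathrm{(i)}&2&(1/2;\ 3/4,\ 1)&(2,1)\\
\mathrm{(ii)}&2&(1/2;\ 1,\ 1/2)&(1,1)\\
\mathrm{(iii)}&3&(0.73;\ 2/3,\ 3/4,\ 2)&(20,12,5)\\
\mathrm{(iv)}&4&(0.9;\ 0.74,\ 0.4,\ 2.5,\ 0.6)&(16,14,4,7)\\
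\mathrm{(v)}&4,5,6&(9/8;\ 3/4,\dots,3/4)&
\end{array}
\]
Indeed, the sum of the squares of the entries of $\Gamma_1$ is at most $0.25$, $0.53$, $0.79$, $1.23$ for $s=2,3,4,6$. For $\Gamma_0$ and $s\leq6$ this sum is less than $3.41<(15/8)^2$, which settles (v). In (i)--(iv), the given vector satisfies $(\Gamma_0y)_c\leq(x+x_c)y_c$ for all $c$, so Schur's test applies.
\end{example}

\begin{prop}\label{Bochner}
Let $(x;x_1,\dots,x_s)$ be admissible, and put
\[\kappa=\max_{1\leq c\leq s}\Big(x\Theta_c+x_c\Lambda_c-\sum_{d=1}^s\frac{t_{cd}}{c+d}\Big).\]
If $H^q(M,\Omega_M^p(\ell))\neq0$, then
\begin{equation}\label{BochnerIneq}
rp\leq(N-q)\ell+\kappa q.
\end{equation}
If $q=1$ and this group contains a non-zero $G$-invariant class, then $\Theta_c$ may be replaced by $\sum_dt_{cd}+\sigma_c+(\theta_c,\theta_c)+c\ell$.
\end{prop}

\begin{proof}
The roots $\eta,\beta,\gamma,\delta$ below have positive levels $a,b,c,d$ respectively.

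\textit{Step 1. Reduction to a pointwise estimate.} Give $M$ the invariant K\"ahler metric defined by the curvature of $\cO_M(1)$. It is Einstein with constant $r$. At the base point, the vectors $e_{-\gamma}/\sqrt c$ form an orthonormal basis of $T_M$, and the vectors $\sqrt d\,e_\delta$ form one of $\Omega^1_M=\fn$. Let $\cN$ be the Nakano curvature form of $\Omega_M^p$, a Hermitian form on $T_M\otimes\Omega_M^p$. We will show that
\begin{equation}\label{Nakano}
-\cN(u)\leq\kappa\|u\|^2.
\end{equation}
The mean curvature of $\Omega_M^p(\ell)$ is the scalar $N\ell-rp$. Apply the Bochner--Kodaira--Nakano identity \cite[Chapter VII]{Dem} to a non-zero harmonic $(0,q)$-form with values in this bundle. By \eqref{Nakano} we get $0\geq(\ell-\kappa)q-(N\ell-rp)$, which is \eqref{BochnerIneq}.

\textit{Step 2. The curvature.} It was computed by Itoh \cite{Itoh}; we derive the form that we need. The Chern connection of $\Omega_M^1$ corresponds to the linear map $A\colon\fg\to\operatorname{End}(\fn)$ with $A_y=\ad y$ for $y\in\fg_0\oplus\fn$ and $A_{y^*}=A_y^*$. Thus
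\[A_{e_{-\gamma}}e_\delta=\frac{(d-c)_+}{d}[e_{-\gamma},e_\delta].\]
The curvature is $F(y,y')=[A_y,A_{y'}]-A_{[y,y']}$. For $\beta+\delta=\gamma+\eta$, put
\begin{gather*}
z=b+d=a+c,\qquad g_z(b,c)=\min\{b,c\}-\frac{bc}z=\min\{a,d\}-\frac{ad}z,\\
X=\langle[e_\delta,e_{-\gamma}],[e_\eta,e_{-\beta}]\rangle,\qquad X'=\langle[e_\beta,e_\delta],[e_\gamma,e_\eta]\rangle.
\end{gather*}
By the Jacobi identity, the coefficient of $e_\eta$ in $-F(e_\beta,e_{-\gamma})e_\delta$ is
\[\frac{\min\{a,d\}}d(X-X')-\frac{(d-c)_+}dX+\frac azX'=\frac{\min\{a,b,c,d\}X-g_z(b,c)X'}{d}.\]
Let $\chi_\delta^*$ be the exterior product with $\sqrt d\,e_\delta$ on $\wedge\fn$, and let $\chi_\delta$ be its adjoint. For $u=\sum(e_{-\gamma}/\sqrt c)\otimes u_\gamma$ we obtain
\[-\cN(u)=\sum_{\beta+\delta=\gamma+\eta}\frac{\min\{a,b,c,d\}X-g_z(b,c)X'}{\sqrt{abcd}}\,\langle\chi_\eta^*\chi_\delta u_\gamma,u_\beta\rangle.\]

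We rewrite this on $\fg\otimes\wedge\fn$, where $\fg$ carries the product $\langle\,,\rangle$. Put
\[u^c=\sum_{\gamma\in\Phi_c}e_{-\gamma}\otimes u_\gamma,\qquad K_d=\sum_{\delta\in\Phi_d}\ad e_\delta\otimes\chi_\delta,\]
so that $\|u\|^2=\sum\|u^c\|^2$. The operator $\chi_\eta^*\chi_\delta+\chi_\delta\chi_\eta^*$ is the identity if $\delta=\eta$, and zero otherwise. Using this in the terms containing $X'$, we get
\begin{equation}\label{ThreeSums}
\begin{split}
-\cN(u)={}&\sum_{a+c=b+d}\frac{\min\{a,b,c,d\}}{\sqrt{abcd}}\langle K_du^c,K_au^b\rangle\\
&+\sum_{a+c=b+d}\frac{g_z(b,c)}{\sqrt{abcd}}\langle K_a^*u^c,K_d^*u^b\rangle-\sum_{c,d}\frac{t_{cd}}{c+d}\|u^c\|^2.
\end{split}
\end{equation}

\textit{Step 3. The mixed terms.} In the first sum, fix $d-c=a-b$. Indexed by $\min\{c,d\}$ and $\min\{a,b\}$, the coefficients form the matrix $\Gamma_{|d-c|}$. Comparing entries gives $\|\Gamma_k\|\leq\|\Gamma_1\|\leq x$ for $k\geq1$.

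In the second sum, fix $z$. The coefficients form a principal submatrix of
\[\bigg(\frac{g_z(b,c)}{\sqrt{b(z-b)c(z-c)}}\bigg)_{0<b,c<z}.\]
This symmetric matrix has positive entries. Since $\sum_cg_z(b,c)=b(z-b)/2$, it has the positive eigenvector $(\sqrt{c(z-c)})_c$ with eigenvalue $1/2$. Hence its norm is $1/2\leq x$. By admissibility, the first two sums in \eqref{ThreeSums} add up to at most
\begin{equation}\label{Diagonal}
x\sum_{c,d}\big(\|K_du^c\|^2+\|K_d^*u^c\|^2\big)+\sum_cx_c\|K_cu^c\|^2.
\end{equation}

\textit{Step 4. A Casimir estimate.} We claim that, for every $J$,
\begin{equation}\label{Casimir}
\sum_{d\in J}\big(\|K_du^c\|^2+\|K_d^*u^c\|^2\big)\leq\lambda_c(J)\|u^c\|^2.
\end{equation}
Together with \eqref{ThreeSums} and \eqref{Diagonal}, this gives \eqref{Nakano}.

On $\fg_{-c}\otimes\wedge\fn$ we have
\[K_d^*K_d+K_dK_d^*=t_{cd}-\sum_{\delta,\eta\in\Phi_d}\ad[e_\delta,e_{-\eta}]\otimes\chi_\eta^*\chi_\delta.\]
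Summed over $d\in J$, the last sum becomes $\Xi=\sum y_i\otimes y^i$. Here $(y_i)$ and $(y^i)$ are dual bases of $\fg_0$, acting on $\fg_{-c}$ and on the tensor factor $\wedge(\bigoplus_{d\in J}\fg_d)$ of $\wedge\fn$.

Let $V_\xi$ be an irreducible $\fg_0$-submodule of this factor, with highest weight $\xi$, and let $V_\zeta\subset\fg_{-c}\otimes V_\xi$ be irreducible. With $C(\xi)=(\xi,\xi+2\rho_0)$, the operator $-2\Xi$ acts on $V_\zeta$ as $C(\xi)+C(\theta_c)-C(\zeta)$. Since $V_\xi$ occurs in $V_\zeta\otimes\fg_c$, the weight $\xi-\theta_c$ occurs in $V_\zeta$. So $C(\zeta)\geq C(\xi-\theta_c)$, and therefore
\[-\Xi\leq(\xi,\theta_c)+\sigma_c\quad\text{on }\fg_{-c}\otimes V_\xi.\]
As $\xi$ is a sum of distinct roots with levels in $J$, the claim follows.

Finally, the harmonic representative of an invariant class is invariant under the compact form. For $q=1$, only the tensor $u$ given by its value at the base point matters in Step 1. Each $u^c$ is then $\fg_0$-invariant in $\fg_{-c}\otimes\wedge^p\fn\otimes\bbC_{-\ell\omega}$. So for $J=\{1,\dots,s\}$ only $\xi=\theta_c+\ell\omega$ occurs, which gives the last assertion.
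\end{proof}

The constants are easy to compute when $\alpha$ and all $\theta_c$ are long, as in cases (c) and (e). For a positive root $\delta\neq\theta_c$ we then have $(\delta,\theta_c)\in\{0,\pm1\}$ and $\|[e_\delta,e_{\theta_c}]\|^2=(-(\delta,\theta_c))_+$. The map $\delta\mapsto\theta_c-\delta$ shows that exactly $\sigma_c$ roots in $\Phi_c$ have $(\delta,\theta_c)=1$. With \eqref{sums} and $\sum_{\delta>0}|(\delta,\theta_c)|=2(\rho,\theta)$, we get
\begin{equation}\label{Long}
\Theta_c=2(\rho,\theta),\qquad t_{cc}=2+\sigma_c-\frac{c^2n_c}\Delta,\qquad\Lambda_c=2+2\sigma_c+t_{cc}.
\end{equation}

\section{A vanishing theorem on the ambient space}\label{SecAmbient}

This section is devoted to the following statement.

\begin{prop}\label{Ambient}
Let $M$ be one of the spaces \textup{(a)--(f)}. Put $e=3$ in case \textup{(d)} with $k\leq6$, and $e=1$ otherwise. Let
\[\tau=\max\Big\{2,\frac{N-e}{r-e}\Big\}.\]
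If $\ell\geq1$, $\ell+q<r-e$ and $H^q(M,\Omega_M^p(\ell))\neq0$, then $p+q<\tau(\ell+q)$.
\end{prop}

We always have $\tau>N/r$. In case (a), Corollary \ref{HSS} gives $p+q\leq\ell N/r+2q$, and we are done.

In the other cases $\tau=(N-e)/(r-e)$. We assume that $p+q\geq\tau(\ell+q)$ and look for a contradiction. By \eqref{BochnerIneq} we have $q\geq1$. Take $S$ and $I$ as in Lemma \ref{Bott}. Since $p\leq h(S)$ and $r\tau-N=e(\tau-1)$, the inequalities \eqref{BottIneq} and \eqref{BochnerIneq} yield
\begin{gather}
(\tau-1)q-h(I)\leq(\Delta-\tau)\ell,\label{First}\\
\ell+(\tau-1)\frac\ell q\leq\varepsilon:=\kappa-r(\tau-1)=\kappa-(N-r)-e(\tau-1).\label{Second}
\end{gather}

\begin{lemma}\label{Criteria}
Each of the following conditions leads to a contradiction.
\begin{enumerate}
\item $\varepsilon\leq1$.
\item $s=2$, $\Delta\geq3$ and $(\Delta-\tau)(r-e)\leq1$.
\item $s=2$, $\tau\geq3$, $(\Delta-\tau)\varepsilon<4\tau-9$, and every root of level two is the sum of at least three different unordered pairs of roots of level one.
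\end{enumerate}
\end{lemma}

\begin{proof}
Condition (1) contradicts \eqref{Second}. If $s=2$, then $h(I)\leq2q-1$. So (2) gives $p+q\leq\Delta(\ell+q)-1<\tau(\ell+q)$.

Assume (3). By \eqref{First} we have $\Delta>\tau$. If $I\subset\Phi_1$, then $(\Delta-\tau)\ell\geq(\tau-2)q$, and \eqref{Second} gives
\[(\Delta-\tau)\varepsilon\geq(\tau-2)(q+\tau-1)\geq\tau(\tau-2)\geq4\tau-9.\]
Otherwise $I$ contains a root of level two, hence at least three roots of level one. Then $(\Delta-\tau)\varepsilon\geq(\Delta-\tau)\ell\geq3(\tau-2)+(\tau-3)=4\tau-9$.
\end{proof}

\subsection{Adjoint varieties}
Here $\omega=\theta$, $\Phi_2=\{\theta\}$, $\Delta=\tau=2$ and $(\rho,\theta)=r$. The set $\Phi_1$ consists of $r-1$ pairs with sum $\theta$. So a set $I$ as in Lemma \ref{Bott} which contains $\theta$ has at least $r$ elements. Let $\cD$ be the contact distribution, with its symplectic form $\psi\in H^0(M,\wedge^2\cD^*(1))$. There are exact sequences
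\begin{equation}\label{Contact}
0\to\wedge^{j-1}\cD^*(-1)\to\Omega_M^j\to\wedge^j\cD^*\to0,
\end{equation}
and $\theta\in S$ for the subquotients of the first term. For $j<r$, Lemma \ref{Bott} shows that this term has no cohomology. Hence $H^j(\wedge^j\cD^*)=H^{j,j}(M)$.

For our triple $(p,q,\ell)$ we have $h(I)=q$. So \eqref{BottIneq} forces $p=2\ell+q$ and $\theta\notin S$. It therefore suffices to show that the connecting map $\partial$ of \eqref{Contact} is injective on $H^q(\wedge^p\cD^*(\ell))$.

By the Lefschetz decomposition, $\wedge^p\cD^*(\ell)$ is the direct sum of $\psi^\ell\cdot\wedge^q\cD^*$ and of some twisted primitive parts $\wedge_0^{q+2j}\cD^*(j)$, with $j\geq1$ and $q+2j<r$. Consider an irreducible summand of such a part, and put $\mu=\rho-\sum_S\beta$ for its set $S$. Primitive forms inject into the Lie algebra homology of $\fn$. So $\mu$ is conjugate to $\rho$ by Kostant's theorem \cite{Kos}. Since $(\mu,\theta)=r-q-2j>0$, the weight $\mu+j\theta$ is longer than $\rho$. If the summand had non-zero $H^q$, then \eqref{BottIneq} would give $\nu=0$, that is, $\mu+j\theta=w\rho$. We conclude that
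\[H^q(\wedge^p\cD^*(\ell))=\psi^\ell\cdot H^{q,q}(M).\]

The map $\partial$ is contraction with the extension class of \eqref{Contact} for $j=1$, so it is a derivation. By \eqref{BochnerIneq} we have $H^0(\Omega_M^2(1))=0$. Hence $\partial\psi$ is a non-zero element of $H^1(\cD^*)=H^{1,1}(M)$. For $0\neq v\in H^{q,q}(M)$ we get
\[\partial(\psi^\ell v)=\ell\,\psi^{\ell-1}\cdot\partial\psi\cdot v.\]
The class $\partial\psi\cdot v$ is non-zero by the hard Lefschetz theorem. Multiplication by $\psi^{\ell-1}$ is split injective on $\wedge^{q+1}\cD^*$, because $\ell+q\leq r-1$. So $\partial$ is injective.

\subsection{Orthogonal Grassmannians}
In case (c) we have
\begin{gather*}
s=2,\quad\Delta=k,\quad r=m+k-1,\quad N-r=(k-1)m+\tbinom{k-1}2,\\
\Theta_c=2m+4k-6,\quad t_{11}=k-1,\quad\Lambda_1=2m+3k-5,\quad\Lambda_2=4k-6.
\end{gather*}
Thus $(k-\tau)(r-1)=\binom{k-1}2$. For $k=3$, Lemma \ref{Criteria}(2) applies.

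Let $k\geq4$. Since $r-1\geq k+1$, we have $8(k-\tau)<4k-9$. In particular $\tau>3$. Tuple (i) of Example \ref{Tuples} gives
\[\kappa=\max\{(10m+15k-25)/4,\ m+6k-9\}.\]
The difference $\kappa-(N-r)$ decreases with $m$, and for $m=3$ it equals $(k-1)(8-k)/2\leq6$. Hence $\varepsilon\leq4$ and $(\Delta-\tau)\varepsilon\leq4(k-\tau)<4\tau-9$. A root of level two has $m\geq3$ decompositions, so Lemma \ref{Criteria}(3) applies.

\subsection{Symplectic Grassmannians}
In case (d), the usual orthonormal coordinates give $\theta_1=\epsilon_1+\epsilon_{k+1}$ and $\theta_2=2\epsilon_1$. From the definitions,
\begin{gather*}
s=2,\quad\Delta=k,\quad r=m+k+1,\quad N=km+\tbinom{k+1}2,\\
\Theta_c=2m+4k,\quad t_{11}=k+1,\quad\Lambda_1=2m+3k-1,\quad\Lambda_2=4k.
\end{gather*}
For $k=3,4$ we have $(k-\tau)(r-3)=k-3$, and Lemma \ref{Criteria}(2) applies.

For $k\geq5$, tuple (ii) gives $\kappa=3m+(9k-3)/2$. As $m\geq2$,
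\[\kappa-(N-r)\leq\tfrac12(15+6k-k^2).\]
For $k=5,6$ this is at most $10$, while $e=3$ and $\tau\geq4$. For $k\geq7$ it is at most $4$, while $e=1$ and $\tau\geq4$. In both cases $\varepsilon\leq1$, and Lemma \ref{Criteria}(1) applies.

\subsection{Exceptional spaces attached to a long root}
In case (e), $\Theta_c$ equals $16$, $22$, $34$, $58$ for $F_4$, $E_6$, $E_7$, $E_8$. Table \ref{Table} lists $r$, $n_c$ and $\sigma_c$, which are read off from the root system. In type $E$, the number $\sigma_c$ is the dimension of the closed orbit in $\bbP(\fg_c)$. The next two columns follow from \eqref{sums} and \eqref{Long}. To bound $\kappa$ we use tuple (i) if $s=2$, tuple (iii) if $s=3$, and tuple (v) if $s\geq4$. Of the terms $t_{cd}/(c+d)$ we keep only $t_{11}/2$.

\begin{table}[ht]
\footnotesize
\setlength{\arraycolsep}{3pt}
\[
\begin{array}{c|c|l|l|c|l|c|c}
M&r&n_1,\dots,n_s&\sigma_1,\dots,\sigma_s&t_{11}&\Lambda_1,\dots,\Lambda_s&\kappa\leq&r(\tau-1)\geq\\\hline
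E_6/P_3&9&20,5&7,4&3&19,10&23.75&18\\
E_7/P_2&14&35,7&12,6&4&30,14&37.5&30.15\\
E_7/P_6&13&32,10&11,8&5&29,18&36.25&31.41\\
E_8/P_1&23&64,14&21,12&7&51,26&63.75&57.5\\\hline
F_4/P_2&5&12,6,2&3,2,1&3&11,6,4&19.68&18.75\\
E_6/P_4&7&18,9,2&5,4,1&4&16,10,4&24.73&25.66\\
E_7/P_3&11&30,15,2&9,8,1&6&26,18,4&39.16&39.6\\
E_7/P_5&10&30,15,5&8,6,4&6&24,14,10&44.82&44.44\\
E_8/P_2&17&56,28,8&15,12,7&10&42,26,16&74.34&79.68\\
E_8/P_7&19&54,27,2&17,16,1&10&46,34,4&68.01&67.55\\\hline
E_7/P_4&8&24,18,8,3&6,6,4,2&6&20,16,10,6&50.25&51.42\\
E_8/P_3&13&42,35,14,7&11,12,7,6&10&34,30,16,14&87.75&92.08\\
E_8/P_6&14&48,30,16,3&12,10,10,2&10&36,24,22,6&87.25&89.38\\
E_8/P_5&11&40,30,20,10,4&9,8,7,6,3&9&29,22,16,14,8&82.5&102.3\\
E_8/P_4&9&30,30,20,15,6,5&7,8,7,6,3,4&8&24,24,19,14,8,10&83.25&109.12
\end{array}
\]
\caption{The spaces of case (e).}\label{Table}
\end{table}

In the last eleven rows $\varepsilon<1$, so Lemma \ref{Criteria}(1) applies. In the first four rows, the pair $(\tau,\Delta)$ equals
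\[(3,\tfrac{10}3),\qquad(\tfrac{41}{13},\tfrac72),\qquad(\tfrac{41}{12},4),\qquad(\tfrac72,4).\]
The product $(\Delta-\tau)\varepsilon$ is less than $3$ in the first three rows, and less than $4$ in the fourth. A root of level two has $n_1t_{11}/(2n_2)\geq6$ decompositions. So Lemma \ref{Criteria}(3) applies.

\subsection{The space $F_4/P_3$}
Here $N=20$, $r=7$, $\Delta=6$, $(n_c)=(6,9,2,3)$ and $\tau=19/6$. Our assumption gives $p\geq3\ell+2q+1$. Hence $h(S)\geq2p-6\geq6\ell+4q-4$, and by \eqref{BottIneq},
\[0\leq(w\nu,\omega)\leq h(I)-4q+4.\]
If $q\geq2$, then $I$ contains $\alpha_3$ and one of $\alpha_3+\alpha_4$ and $\alpha_2+2\alpha_3$. This gives $h(I)\leq4q-5$, which is impossible.

So $q=1$, $p\geq3\ell+3$, $1\leq\ell\leq4$, and $(\nu,\omega-\alpha_3)\leq1$. Since $\omega-\alpha_3=2\alpha_1+4\alpha_2+5\alpha_3+3\alpha_4$, we get $\nu=0$. This holds for every subquotient with non-zero $H^1$. Thus $G$ acts trivially on $H^1(M,\Omega_M^p(\ell))$, and the last assertion of Proposition \ref{Bochner} applies.

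In Bourbaki's coordinates, our form is twice the standard one, and
\[\theta_1=\tfrac12(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4),\quad\theta_2=\epsilon_1-\epsilon_4,\quad\theta_3=\epsilon_1,\quad\theta_4=\epsilon_1+\epsilon_2.\]
We find $(\sigma_c)=(5,6,1,4)$ and $(\Lambda_c)=(14,20,4,12)$. The non-zero $t_{cd}$ are
\[t_{11}=6,\quad t_{12}=3,\quad t_{13}=2,\quad t_{21}=2,\quad t_{22}=4,\quad t_{31}=6.\]
So the $\Theta_c$ may be replaced by $18+\ell$, $16+2\ell$, $9+3\ell$, $8+4\ell$. Tuple (iv) gives
\[\kappa\leq\max\{22.06+0.9\ell,\ 20.74+1.8\ell,\ 16.6+2.7\ell,\ 14.4+3.6\ell\}<21+2\ell\]
for $1\leq\ell\leq4$. But \eqref{BochnerIneq} requires $\kappa\geq7p-19\ell\geq21+2\ell$. This contradiction completes the proof of Proposition \ref{Ambient}.\qed

\section{Stability of tangent bundles}\label{SecStab}

\subsection{Vanishing on complete intersections}
We pass from $M$ to $Y$ one equation at a time. The use of the hard Lefschetz theorem in such an induction goes back to \cite{PW}.

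\begin{lemma}\label{Descent}
Fix real numbers $\tau\geq2$ and $R$. Consider the following properties of a polarized projective manifold $(Z,\cO_Z(1))$, required for all $p+q<\dim Z$.
\begin{enumerate}
\item $H^q(Z,\Omega_Z^p)=0$ if $p\neq q$.
\item $H^q(Z,\Omega_Z^p(\ell))=0$ if $\ell\geq1$, $\ell+q<R$ and $p+q\geq\tau(\ell+q)$.
\end{enumerate}
If $Z$ has both properties, then so does every smooth $Z'\in|\cO_Z(d)|$ with $d\geq1$.
\end{lemma}

\begin{proof}
Property (1) follows from the Lefschetz hyperplane theorem. We prove (2) by induction on $p$; it is empty for $p=0$. Let $(p,q,\ell)$ be as in (2), with $p+q<\dim Z'$.

We have $H^q(Z,\Omega_Z^p(\ell))=0$. We also have $H^{q+1}(Z,\Omega_Z^p(\ell-d))=0$. This follows from (2) if $\ell>d$, and from the Akizuki--Nakano theorem if $\ell<d$. If $\ell=d$, it follows from (1), since $p\geq q+2$. Hence $H^q(Z',\Omega_Z^p(\ell)|_{Z'})=0$. By the sequence
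\begin{equation}\label{Conormal}
0\to\Omega_{Z'}^{p-1}(\ell-d)\to\Omega_Z^p(\ell)|_{Z'}\to\Omega_{Z'}^p(\ell)\to0,
\end{equation}
it remains to show that the map
\[H^{q+1}(Z',\Omega_{Z'}^{p-1}(\ell-d))\to H^{q+1}(Z',\Omega_Z^p(\ell)|_{Z'})\]
is injective. If $\ell\neq d$, its source vanishes by induction or by the Akizuki--Nakano theorem. If $\ell=d$, compose it with the connecting map to $H^{q+2}(Z,\Omega_Z^p)$. Up to a non-zero constant, the composite is the Gysin map. Since $p+q<\dim Z'$, it is injective by the weak and hard Lefschetz theorems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Vanishing}]
The Akizuki--Nakano theorem gives $\ell>0$. As $p+q<n$, the inequality is clear if $\ell+q\geq r_Y$. So let $\ell+q<r_Y$. Since $Y$ is not special, $\sum d_i$ is at least the number $e$ of Proposition \ref{Ambient}. Hence $r_Y\leq r_M-e$, and $\max\{2,n/r_Y\}$ is at least the constant $\tau$ of that proposition. Thus $M$ has the properties of Lemma \ref{Descent} for $R=r_Y$ and $\tau=\max\{2,n/r_Y\}$.

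Order the degrees so that $d_1\geq\dots\geq d_c$, and choose each $H_i$ general among the hypersurfaces of degree $d_i$ containing $Y$. Then every $H_1\cap\dots\cap H_i$ is smooth, along $Y$ because $Y$ is smooth and elsewhere by Bertini's theorem. We conclude by applying Lemma \ref{Descent} $c$ times.
\end{proof}

\subsection{Lines through a general point}
The next lemma follows the method of Hwang \cite{Hwa98,Hwa01}, to whom we refer for the standard facts on free lines. For $y\in Y$, let $C_y\subset\bbP(T_yY)$ be the variety of lines on $Y$ through $y$. We write $\widehat T\subset T_yY$ for its affine tangent space at a general point.

\begin{lemma}\label{Lines}
Assume that $M$ is of type \textup{(a)} or \textup{(d)} and that $r_Y\geq3$. Let $\cF\subsetneq T_Y$ be a saturated subsheaf with $\det\cF=\cO_Y(\delta)$, and let $F$ be its fibre at a general point $y$. Then $C_y$ is smooth, irreducible of dimension $r_Y-2$, and spans $\bbP(T_yY)$. Moreover $\dim(F\cap\widehat T)\geq\delta$.
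\end{lemma}

\begin{proof}
The lines on $M$ through $y$ form a smooth irreducible variety $C$ of dimension $r_M-2$ which spans $\bbP(T_yM)$; see \cite{LM,HM}. Expanding the equations of $Y$ along these lines, we see that $C_y$ is cut out in $C$ by forms of degrees $1,\dots,d_i$ for each $i$. The linear ones define $T_yY$. All lines on $Y$ through $y$ are free. So $C_y$ is smooth of dimension $r_Y-2\geq1$, and it is a complete intersection in $C$.

The Koszul complex and Kodaira's vanishing theorem on $C$ now give two facts. First, $C_y$ is connected. Second, every linear form vanishing on $C_y$ is a combination of the given linear ones. This proves the first assertion.

A general line $L$ through $y$ avoids the singular locus of $T_Y/\cF$, which has codimension at least two. It is not tangent to $F$, because $C_y$ spans. Hence $\cF|_L$ is a subbundle of $T_Y|_L$ which injects, as a sheaf, into $N_{L/Y}$. The summands of $N_{L/Y}$ have degree at most one. So $\cF|_L$ has at least $\delta$ summands $\cO_L(1)$. They lie in the positive part of $T_Y|_L$, whose fibre at $y$ is $\widehat T$.
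\end{proof}

Note that $\dim(F\cap\widehat T)$ is the dimension of a general fibre of the projection $\pi\colon C_y\dashrightarrow\bbP(T_yY/F)$.

\begin{proof}[Proof of Theorem \ref{Main}]
By the Lefschetz theorem, $\pic(Y)=\bbZ\cO_Y(1)$. Suppose that $\cF\subset T_Y$ is a saturated subsheaf of rank $f$, with $0<f<n$, $\det\cF=\cO_Y(\delta)$ and $n\delta\geq fr_Y$. Put $p=n-f$ and $\ell=r_Y-\delta$. Then
\begin{equation}\label{Destab}
H^0(Y,\Omega_Y^p(\ell))\neq0\qquad\text{and}\qquad n\ell\leq pr_Y.
\end{equation}
The Akizuki--Nakano and Lefschetz theorems give $\ell\geq1$.

\textit{1st Case. $Y$ is not special and $n\geq2r_Y$.} Then \eqref{Destab} contradicts Theorem \ref{Vanishing}.

\textit{2nd Case. $n<2r_Y$.} Then $N<2r_M-1$, so $M$ is of type (a). If $r_Y=2$, then $n=3$, and \eqref{Destab} forces $(p,\ell)=(2,1)$. This contradicts Theorem \ref{Vanishing}.

For $r_Y\geq3$ we use Hwang's argument. Put $\delta'=\dim(F\cap\widehat T)\geq\delta$. The space $\bbP(F+\widehat T)$ is tangent to $C_y$ along a general fibre of $\pi$. Zak's theorem on tangencies \cite{Zak} says that a proper linear subspace $\Pi$ is tangent to the smooth non-degenerate variety $C_y$ along a locus of dimension at most $\dim\Pi-\dim C_y$. So if $F+\widehat T\neq T_yY$, then $\delta'\leq f-\delta'$, and $\delta/f\leq1/2<r_Y/n$. If $F+\widehat T=T_yY$, then $\delta'=r_Y-1-p$, so $\ell\geq p+1$. As $r_Y\leq n+1$ and $p<n$, this contradicts \eqref{Destab}.

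\textit{3rd Case. $Y$ is special.} Put $e=\sum d_i\leq2$. Then $r_Y=m+k+1-e\geq k+1$ and
\begin{equation}\label{Defect}
kr_Y-n=\tbinom{k+1}2-ke+c>0.
\end{equation}
If $\ell\leq2$, then $\pi$ is constant by Lemma \ref{Lines}. Since $C_y$ spans, we get $p=1$, which contradicts \eqref{Destab}. So $\ell\geq3$.

We recall the description of the variety $C$ of lines on $M$ through $y$ \cite{LM,HM}. Let $y$ correspond to the isotropic subspace $U$, and put $E=\bbC^{2k+m}/U$ and $W=U^\perp/U$. Then $T_yM=S^2E/S^2W$. The points $[v^2]$ with $v\notin W$ form a dense open subset of $C$. Its complement lies in a linear subspace of codimension $\binom{k+1}2>c$. The map $[v^2]\mapsto[v]$ extends to a $\bbP^m$-bundle $C\to\bbP(E/W)$.

By Lemma \ref{Lines}, a general point of $C_y$ is of the form $[v^2]$ with $v\notin W$. Let $B\subset E$ be the tangent space at $v$ to the cone $\{v'\mid[v'^2]\in C_y\}$, so that $\widehat T=vB$. Since $C_y$ is cut out by $e\leq m$ equations, it dominates $\bbP(E/W)$. Hence $B+W=E$.

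The space $A_v=\{a\in B\mid va\in F\}$ has dimension at least $\delta$ and does not contain $v$. These spaces form a vector bundle near $v$. Differentiating the relation $va\in F$ along $B$, for a local section $a$, gives $A_v\cdot B\subset F+vE$.

Denote images in $\overline E=E/\bbC v$ by a bar, and choose a subspace $A\subset A_v$ of dimension $\delta$. We have $T_yM/vE=S^2\overline E/S^2W$. Thus $f-\delta$ is at least the dimension of the image of $\overline A\cdot\overline B$ in this quotient. Here $\overline B$ has dimension $r_Y-2=\delta+\ell-2$ and maps onto $\overline E/W\cong\bbC^{k-1}$. Let $i$ be the rank of $\overline A\to\overline E/W$. Counting monomials in a basis adapted to $\overline A\subset\overline B$ and to $W$, we find
\begin{equation}\label{Count}
\begin{split}
f&\geq\delta+i(\delta+\ell-2)-\tbinom i2+(\delta-i)(k-1-i)\\
&=k\delta+i(\ell-k)+\tbinom i2.
\end{split}
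\end{equation}

If $\ell\geq k$, then $f\geq k\delta>n\delta/r_Y$ by \eqref{Defect}, a contradiction. If $\ell<k$, then \eqref{Count} gives $f\geq k\delta-\binom{k+1-\ell}2$. Moreover $\delta/r_Y\geq(k+1-\ell)/(k+1)$. Using \eqref{Defect} again,
\[0\geq f-\frac{n\delta}{r_Y}\geq\frac{k+1-\ell}{k+1}\Big(\frac{\ell(k+1)}2-ke+c\Big).\]
As $\ell\geq3$ and $k\leq6$, this leaves only $\ell=3$, $c=1$, $d_1=2$ and $k\in\{5,6\}$.

In this last situation, use \eqref{Conormal} twice, together with the restriction sequences and the Akizuki--Nakano theorem. They show that one of the groups
\[H^0(M,\Omega_M^p(3)),\qquad H^1(M,\Omega_M^p(1)),\qquad H^1(M,\Omega_M^{p-1}(1))\]
is non-zero. By \eqref{BochnerIneq} and \eqref{BottIneq}, either $p\leq3N/r_M$ or $p\leq k+2$. Since $n/r_Y>N/r_M$ and $n/r_Y\geq4$, both contradict \eqref{Destab}.
\end{proof}

\section{Effective restriction of tangent bundles}\label{SecRes}

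As in \cite{Liu}, the vanishing theorems reduce the problem to subsheaves of rank one. We exclude these with the differential used in the proof of the Grauert--M\"ulich theorem \cite[Section 3.1]{HL}.

\begin{proof}[Proof of Theorem \ref{Restriction}]
Under either condition $r_Y\leq n$, with equality only if $Y$ is a quadric. For quadrics and $d\geq2$, the restriction to every smooth $X$ is stable by \cite[Corollary C]{BCM}. So we assume that $r_Y<n$.

Let $\cX\subset Y\times|\cO_Y(d)|$ be the universal hypersurface, and let $K$ be the function field of $|\cO_Y(d)|$. Stability is an open condition, so we may take for $X$ the geometric generic fibre. Since $\cX\to Y$ is a projective bundle, a sheaf on $X$ defined over $K$ has determinant in $\bbZ\cO_X(1)$. Put $\cE=T_Y|_X$ and $H=c_1(\cO_X(1))$, and suppose that $\cE$ is not stable.

\textit{Step 1. A subsheaf of $\cE$ of rank $2\leq f<n$ with determinant $\cO_X(\delta)$ has $n\delta<fr_Y$.} Put $p=n-f$ and $\ell=r_Y-\delta$. Then $H^0(X,\Omega_Y^p(\ell)|_X)\neq0$. So $H^0(Y,\Omega_Y^p(\ell))$ or $H^1(Y,\Omega_Y^p(\ell-d))$ is non-zero. If the twist in that group is non-zero, Theorem \ref{Liu} or Theorem \ref{Vanishing} gives $n\ell>pr_Y$. Otherwise the Lefschetz theorem forces $p=1$ and $\ell=d$, and again $n\ell>pr_Y$.

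\textit{Step 2. There is a saturated subsheaf $\cF=\cO_X(\delta)\subset\cE$, defined over $K$, with $n\delta\geq r_Y$.} If $\cE$ is not polystable, take the saturation of the sum of all stable subsheaves of maximal slope. It is a proper Galois-invariant subsheaf, and it has rank one by Step 1.

Let $\cE$ be polystable. It then has a proper direct summand of rank at least two. For $n\geq4$ this contradicts Step 1, since $\pic(X)=\bbZ\cO_X(1)$. Let $n=3$. If the stable summands have ranks one and two, then both are Galois-invariant, and Step 1 is again contradicted.

There remains the case $\cE=L_1\oplus L_2\oplus L_3$. The monodromy permutes the classes $c_1(L_i)$, whose components in the vanishing cohomology add up to zero. These components therefore span an invariant subspace of dimension at most two. The vanishing cohomology is irreducible \cite[Chapter 3]{Voi}. Its dimension $b_2(X)-1$ is greater than two, because $X$ is a del Pezzo surface of degree at most five, a K3 surface, or a surface with very ample canonical class. So each $c_1(L_i)$ is proportional to $H$. By the Lefschetz theorem, $X$ is simply connected and $H$ is primitive. Hence $L_i\in\bbZ\cO_X(1)$, and $L_1\oplus L_2$ contradicts Step 1.

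\textit{Step 3. The differential.} Put $V=H^0(X,\cO_X(d))$ and
\[\cQ=(\cE/\cF)(-\delta),\qquad\cM=\ker(V\otimes\cO_X\to\cO_X(d))=T_{\cX/Y}|_X.\]
The sheaf $\cF$ defines a rational map $\cX\dashrightarrow\bbP(T_Y)$ over $Y$. Its relative differential gives a morphism $\cM\to\cQ$. If this morphism were zero, then $\cF$ would descend to a subsheaf $\cO_Y(\delta)\subset T_Y$, contradicting Theorem \ref{Main}. Let $\cG\neq0$ be its image, of rank $j$ and with $\det\cG=\cO_X(-a)$. If $j<n-1$, then $a>0$ by Step 1, applied to the preimage of $\cG(\delta)$ in $\cE$. If $j=n-1$, then $a\geq n\delta-r_Y\geq0$.

We obtain a non-zero section of $\wedge^j\cM^*(-a)$. Consider the resolution
\[0\to\cO_X(-jd)\to V^*\otimes\cO_X(d-jd)\to\dots\to\wedge^jV^*\otimes\cO_X\to\wedge^j\cM^*\to0.\]
Like $M$, the complete intersection $X$ is arithmetically Cohen--Macaulay. So the sheaves $\cO_X(t)$ have no intermediate cohomology. Moreover, the map
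\[H^{n-1}(\cO_X(-(n-1)d-a))\to V^*\otimes H^{n-1}(\cO_X(-(n-2)d-a))\]
is injective. Indeed, it is dual to the multiplication $V\otimes H^0(\cO_X(t))\to H^0(\cO_X(t+d))$ with $t=(n-1)d+a-r_Y\geq0$.

It follows that our section comes from an element $\phi$ of $\wedge^jV^*\otimes H^0(\cO_X(-a))$. Hence
\[a=0,\qquad j=n-1,\qquad n\delta=r_Y.\]
In particular $\delta\leq0$, and $\cG=\cQ$ in codimension one.

\textit{Step 4. $Y$ is a hypersurface in $\bbP^{n+1}$ and $d=1$.} For a general point $[x]\in X\subset\bbP(V^*)$, the form $\phi\wedge x$ is non-zero and decomposable. It defines an $n$-dimensional subspace $\Pi_x\subset V^*$ such that $\Pi_x/x$ is the fibre of $\cG^*$. For a general pair $(x,x')$, the form $\phi\wedge x\wedge x'$ defines a space of dimension $n+1$ containing $\Pi_x$ and $\Pi_{x'}$. So these subspaces meet pairwise in codimension at most one. Consequently they contain a common subspace $\Pi$ of dimension $n-1$, or they lie in a common subspace of dimension $n+1$.

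In the first case, the morphisms $\cM\to\cG$ and $\cM\to\Pi^*\otimes\cO_X$ have the same kernel. Since $\det\cG$ is trivial, $\cG$ agrees with $\cO_X^{\oplus(n-1)}$ in codimension one. Then $\cQ$ has a subsheaf of rank one with trivial determinant. This gives a subsheaf of $\cE$ of rank two with determinant $\cO_X(2\delta)$, contrary to Step 1.

In the second case $\dim V\leq n+1$. So $\cO_Y(d)$ embeds $Y$ as a hypersurface, and $d=1$ by the Lefschetz theorem.

\textit{Step 5. Second Chern classes.} We restrict all sheaves to a general two-dimensional linear section of $X$. There $\cK=\ker(\cM\to\cG)$ is locally free, and $\cK^*$ is globally generated outside a finite set. Hence $\cK^*$ is nef and $c_2(\cK)\geq0$. As $c_1(\cG)=0$ and $\cQ/\cG$ has finite length,
\[c_2(\cE(-\delta))=c_2(\cQ)\leq c_2(\cG)=c_2(\cM)-c_2(\cK)\leq H^2.\]
On the other hand, put $u=1-\delta\geq1$. Then $Y$ has degree $nu+2$, and the Euler and normal sequences give
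\[c_2(\cE(-\delta))=\Big(\tbinom{n+1}2u^2+nu+1\Big)H^2>H^2.\]
This contradiction proves that $\cE$ is stable.
\end{proof}

\begin{thebibliography}{BMMN26}

\bibitem[AB10]{AB} H. Azad and I. Biswas, \emph{A note on the tangent bundle of $G/P$}, Proc. Indian Acad. Sci. Math. Sci. 120 (2010).

\bibitem[BM25]{BM} V. Beorchia and R. M. Mir\'o-Roig, \emph{Weak Lefschetz property of equigenerated complete intersections. Applications}, arXiv:2503.17991.

\bibitem[Bis10]{Bis} I. Biswas, \emph{Tangent bundle of a complete intersection}, Trans. Amer. Math. Soc. 362 (2010), 3149--3160.

\bibitem[BCM19]{BCM} I. Biswas, P.-E. Chaput and C. Mourougane, \emph{Stability of restrictions of the cotangent bundle of irreducible Hermitian symmetric spaces of compact type}, Publ. Res. Inst. Math. Sci. 55 (2019); arXiv:1504.03853.

\bibitem[BS09]{BS} I. Biswas and G. Schumacher, \emph{Tangent bundle of hypersurfaces in $G/P$}, J. K-Theory 4 (2009), 91--100.

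\bibitem[BMMN26]{BMMN} M. Boij, J. Migliore, R. M. Mir\'o-Roig and U. Nagel, \emph{Lefschetz properties of complete intersections and maximal variation of hyperplane sections}, arXiv:2610.25521.

\bibitem[Bot57]{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.

\bibitem[Fuj17]{Fuj} K. Fujita, \emph{Examples of K-unstable Fano manifolds with the Picard number 1}, Proc. Edinb. Math. Soc. 60 (2017).

\bibitem[HL10]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Hwa98]{Hwa98} J.-M. Hwang, \emph{Stability of tangent bundles of low dimensional Fano manifolds with Picard number 1}, Math. Ann. 312 (1998), 599--606.

\bibitem[Hwa01]{Hwa01} J.-M. Hwang, \emph{Geometry of minimal rational curves on Fano manifolds}, ICTP Lect. Notes 6 (2001), 335--393.

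\bibitem[HM05]{HM} J.-M. Hwang and N. Mok, \emph{Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under K\"ahler deformation}, Invent. Math. 160 (2005), 591--645.

\bibitem[Ito78]{Itoh} M. Itoh, \emph{On curvature properties of K\"ahler C-spaces}, J. Math. Soc. Japan 30 (1978), 39--71.

\bibitem[Kan21]{Kan} A. Kanemitsu, \emph{Fano manifolds and stability of tangent bundles}, J. Reine Angew. Math. 774 (2021), 163--183.

\bibitem[Kos61]{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[LM03]{LM} J. M. Landsberg and L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003), 65--100.

\bibitem[Liu21]{Liu} J. Liu, \emph{Stability of the tangent bundles of complete intersections and effective restriction}, Ann. Inst. Fourier 71 (2021), 1601--1634; arXiv:1711.03413.

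\bibitem[PW95]{PW} T. Peternell and J. A. Wi\'sniewski, \emph{On stability of tangent bundles of Fano manifolds with $b_2=1$}, J. Algebraic Geom. 4 (1995), 363--384.

\bibitem[Voi03]{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem[XZ26]{XZ} C. Xu and Z. Zhuang, \emph{Polystability of the tangent sheaf of K-semistable Fano varieties}, arXiv:2612.20209.

\bibitem[Zak93]{Zak} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
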